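\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{esint}
\usepackage{hyperref}

\makeatletter
\newcommand{\tocnoheading}{\par\@starttoc{toc}}
\makeatother

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\def\WW{{\rm W}}
\def\LL{{\rm L}}
\def\CC{{\rm C}}
\def\M{\mathbb{R}^{2\times2}}
\def\dd{{\rm d}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\TT{{\mathbb T}}
\def\Z{{\mathcal Z}}
\def\e{\varepsilon}
\def\fh{f^p_{\rm hom}}
\DeclareMathOperator{\rank}{rank}

\title{The exact homogenized energy\\ of maps with values in a square network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every $p>1$, the $\Gamma$-limit of the $p$-Dirichlet energy of
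planar maps whose values lie in a square network of vanishing mesh size. For $1<p<2$,
Braides, Kristensen and Scalabrino showed that the limit has a quasiconvex,
non-polyconvex density, which they estimated from both sides. We compute this density
at every matrix. It is the value of a one-dimensional problem on staircase laminates,
and it is given by a formula of Burkholder type whose coefficients come from one scalar
differential equation; at the identity it equals $2/(2-p)$. The lower bound follows
from a new inequality for pointwise orthogonal curl-free and divergence-free fields.
For $p\ge2$ we prove that the limit is $\int_\Omega(|\nabla u_1|+|\nabla u_2|)^p\,\dd x$,
subject to $\det\nabla u=0$, on every bounded Lipschitz domain. This settles the open
case $p=2$, requires no topological assumption, and extends to all dimensions.
\end{abstract}

\bigskip
\tocnoheading

\section{Introduction and main results}

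This paper is concerned with the limit, as $\e\to0^+$, of the functionals
\begin{equation}\label{eq:F}
F^p_\e(u)=
\begin{cases}
\displaystyle\int_\Omega|\nabla u|^p\,\dd x&\hbox{if }u\in\WW^{1,p}(\Omega,\e\Z)\\
+\infty&\hbox{otherwise,}
\end{cases}
\end{equation}
where $p>1$, $\Omega\subset\RR^2$ is a bounded Lipschitz domain, $|\cdot|$ is the
Frobenius norm, and $\WW^{1,p}(\Omega,\e\Z)$ consists of the Sobolev maps whose values
lie almost everywhere in the $\e$-scaled copy of the square network
$$
\Z=\bigl\{y\in\RR^2:\ y_1\in\tfrac12+\ZZ\ \hbox{ or }\ y_2\in\tfrac12+\ZZ\bigr\}.
$$
We denote the rows of $A\in\M$ by $A_1,A_2$, and set
$$
N(A)=|A_1|+|A_2|,\qquad K=\{A\in\M:\ A_1=0\hbox{ or }A_2=0\}.
$$
The gradient of a Sobolev function vanishes almost everywhere on each of its level
sets. Hence every map of finite energy satisfies $\nabla u\in K$ almost everywhere.

The problem was introduced by Braides, Kristensen and Scalabrino \cite{BKS}. For
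$1<p<2$ they proved that $F^p_\e$ $\Gamma$-converges to
$\int_\Omega\fh(\nabla u)\,\dd x$, where $\fh$ is defined by an asymptotic cell formula
and is quasiconvex but not polyconvex. They showed that $\fh(A)-N(A)^p$ lies between two
multiples of $|\det A|\,|A|^{p-2}$, and that $\fh(I)\le\frac{8}{3(2-p)}$. They also
observed that the quasiconvexity of the Burkholder function, recently proved in
\cite{burk26}, gives
\begin{equation}\label{eq:burk}
\fh(A)\ge\|A\|^p+\frac p{2-p}\,\|A\|^{p-2}|\det A|,
\end{equation}
with $\|\cdot\|$ the operator norm. For $p>2$ they identified the $\Gamma$-limit on
convex domains, and indicated the extension to domains without holes.

Two questions remain after \cite{BKS}. The first is the value of $\fh$, which is not
computed there at any invertible matrix. The second is the $\Gamma$-limit for $p=2$,
stated as open in the last remark of \cite[Section~4]{BKS}, and on domains with holes.
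We answer both.

Let $1<p<2$ and $q=p/(p-1)$. Our formula involves one special function. By
Lemma~\ref{lem:ode} there is exactly one continuous function $\gamma=\gamma(\omega)$ on
$(0,\frac\pi4]$ such that $\gamma(\frac\pi4)=\frac\pi4$ and, on $(0,\frac\pi4)$,
\begin{equation}\label{eq:ode}
0<\gamma<\omega,\qquad
\frac{\dd\gamma}{\dd\omega}=
\frac{\sin2\gamma\,\cos(\omega+\gamma)}
{\sin(\omega-\gamma)\,\bigl(1+(q-2)\sin^2(\omega+\gamma)\bigr)}.
\end{equation}

\smallskip
\noindent{\bf Theorem A} (subcritical regime: the exact density).
{\em Let $1<p<2$.

\smallskip
{\rm(i) (one-dimensional formula)} For every $A\in\M$,
\begin{equation}\label{eq:1d}
\fh(A)=\inf_\Gamma\int_0^1|\Gamma'(s)|^p\,\dd s,
\end{equation}
where the infimum is over the paths $\Gamma\in\WW^{1,p}((0,1),\M)$ such that
\begin{equation}\label{eq:paths}
\Gamma(0)=0,\quad\Gamma(1)=A,\qquad\Gamma'(s)\in K\ \hbox{ and }\
\det\Gamma(s)=s\det A\ \hbox{ for a.e. }s.
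\end{equation}

{\rm(ii) (explicit formula)} Let $\det A\ne0$, and label the rows so that
$|A_1|\ge|A_2|$. With $\gamma=\gamma(\omega)$, the equation
\begin{equation}\label{eq:angle}
|\det A|\cos(\omega+\gamma)=|A_1\cdot A_2|\sin(\omega+\gamma)+|A_2|^2\sin(\omega-\gamma)
\end{equation}
has a solution $\omega\in(0,\frac\pi4]$, and for any such solution
\begin{equation}\label{eq:formula}
\fh(A)=r^p+\frac p{2-p}\,\frac{\sin2\gamma}{\sin^2(\omega+\gamma)}\,r^{p-2}|\det A|,
\qquad r=\frac{|\det A|}{|A_2|\sin(\omega+\gamma)}.
\end{equation}}

On singular matrices $\fh=N^p$, as is known from \cite{BKS}. If the rows of $A$ are
orthogonal, then $\omega=\frac\pi4$ solves \eqref{eq:angle}, and we find
\begin{equation}\label{eq:orth}
\fh(A)=|A_1|^p+\frac p{2-p}\,|A_1|^{p-1}|A_2|;\qquad\hbox{in particular,}\quad
\fh(I)=\frac2{2-p}.
\end{equation}
Thus \eqref{eq:burk} is an equality at these matrices. In Section~\ref{sec:cons} we
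deduce from Theorem~A that $\fh$ is a rank-one convex envelope, and that
$(2-p)\fh(A)\to2|\det A|$ as $p\to2^-$.

\smallskip\noindent{\em Optimal microstructures.}
The conditions \eqref{eq:paths} imply that $\Gamma'(s)$ is rank-one connected to
$\Gamma(s)/s$, which is the average of $\Gamma'$ over $(0,s)$. A path therefore
describes a laminate in which, as $s$ decreases, thin layers with gradient in $K$ are
successively split off from the remaining material. In the optimal limit the layers
alternate between the two planes of $K$, and their directions turn according to
\eqref{eq:ode}.

The main task is to show that no other microstructure does better. We derive this from
Theorem~\ref{thm:ineq}, an inequality for a gradient and a divergence-free field that
are orthogonal almost everywhere. Its proof replaces the Lipschitz truncation used in
\cite{BKS} by a whole curve of Lipschitz functions. This curve is a taut string in
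$\LL^2$, subject to a time-dependent bound on the gradient.

\smallskip
Our second result holds in all dimensions $n,m\ge2$. In its statement $\Z$ is the set
of points of $\RR^m$ with at most one coordinate outside $\frac12+\ZZ$, and
$N(A)=|A_1|+\dots+|A_m|$ for $A\in\RR^{m\times n}$.

\smallskip
\noindent{\bf Theorem B} (critical and supercritical regimes).
{\em Let $p\ge2$ and let $\Omega\subset\RR^n$ be any bounded Lipschitz domain. Then the
$\Gamma$-limit of $F^p_\e$ in the strong $\LL^p$-topology is
$$
F^p_0(u)=
\begin{cases}
\displaystyle\int_\Omega N(\nabla u)^p\,\dd x
&\hbox{if $u\in\WW^{1,p}(\Omega,\RR^m)$ and $\rank\nabla u\le1$ a.e.}\\
+\infty&\hbox{otherwise.}
\end{cases}
$$}

The recovery sequences of \cite{BKS} come from a tree whose points are the connected
components of the fibers of $u$. That construction needs $u$ to be continuous, with an
image of zero area, and both properties may fail for $p=2$. We build the tree instead
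from the scalar functions whose gradient is dominated by that of $u$. Holes are handled
on the universal covering of $\Omega$, by retracting onto invariant subtrees.

\smallskip\noindent{\bf Relation to the literature}

\noindent{\em The Burkholder function.}
Its quasiconvexity was proved by Guerra \cite{Guerra} on symmetric matrices, and by
Agazzi et al.\ \cite{burk26} in general. The proof in \cite{burk26} projects one
component of the map, in $\LL^2$, onto the functions with gradient in a disc. We take
this idea from there, together with Lemma~\ref{lem:proj}. What we add is the coupling of
many such projections through a single minimum problem. It allows the ratio of the two
weights $\alpha$ and $\beta$ in Theorem~\ref{thm:ineq} to vary, as it does along our
laminates when the rows of $A$ are not orthogonal. An extension of the method to the
integrands of Sz\'ekelyhidi \cite{Sz} is announced in \cite{burk26}; it is not used here.

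\smallskip\noindent{\em Staircase laminates.}
These were introduced by Faraco \cite{Faraco}; see also Conti, Faraco and Maggi
\cite{CFM}. Continuous staircases of diagonal matrices were related to the Burkholder
function by Boros, Sz\'ekelyhidi and Volberg \cite{BSV}, and staircases supported on
singular matrices were used by Faraco, Mora-Corral and Oliva \cite{FMO}. The laminate
behind \eqref{eq:orth} is of this known diagonal type.

\smallskip\noindent{\em Factorization through trees.}
Lipschitz maps of rank at most one on simply connected domains factor through
$\RR$-trees; see Wenger and Young \cite{WY}, Esmayli and Haj\l asz \cite{EH} and, for
H\"older maps, Z\"ust \cite{Zust}. In these works, as in ours, loops are excluded by the
vanishing of an enclosed area. Retraction onto finite subtrees was used for
approximation by Goldstein and Haj\l asz \cite{GH}, and then in \cite{BKS}.
Theorem~\ref{thm:tree} is a version of the factorization for possibly discontinuous
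Sobolev maps. Its distance is defined by duality, in the manner of the intrinsic metric
of a Dirichlet form.

\smallskip
{\bf Plan of the paper:}
Theorem~A is proved in Section~\ref{sec:sub}. Sections~\ref{sec:proj}
and~\ref{sec:ineq} establish the inequality for orthogonal fields,
Section~\ref{sec:stair} constructs the optimal staircase, and Sections~\ref{sec:lower}
and~\ref{sec:upper} give the two matching bounds. Section~\ref{sec:cons} draws two
consequences. Section~\ref{sec:super}, which is independent of the preceding ones,
contains the proof of Theorem~B. Section~\ref{sec:final} comments on vortices and on
other networks.

\section{The subcritical case \texorpdfstring{$p<2$}{p<2}}\label{sec:sub}

Throughout this section $1<p<2$, so that $q>2$. We set $Q=(-\frac12,\frac12)^2$, and let
$P_0$ be the map that projects each square $i+Q$, $i\in\ZZ^2$, radially from its center
onto its boundary. We use the following facts from
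\cite[Theorem~A and Section~2.4]{BKS}.

\begin{theorem}[Braides, Kristensen, Scalabrino]\label{thm:BKS}
The density $\fh$ of the $\Gamma$-limit of \eqref{eq:F} is continuous and quasiconvex,
and $0\le\fh(A)\le C|A|^p$. If $\det A=0$, then $\fh(A)=N(A)^p$. If $\det A\ne0$ and
$D_k=kA^{-1}(Q)$, then
$$
\fh(A)=\lim_{k\to\infty}\inf\Bigl\{\fint_{D_k}|\nabla u|^p\,\dd x:\
u\in\WW^{1,p}(D_k,\Z),\ u(x)=P_0(Ax)\hbox{ near }\partial D_k\Bigr\}.
$$
\end{theorem}

We compare $\fh$ with two functions that depend only on $K$. Let $f_+(A)$ be the
right-hand side of \eqref{eq:1d}. Let $f_-(A)$ be the infimum of
$\fint_\TT|\nabla u|^p\,\dd x$ over all tori $\TT=\RR^2/\mathcal L$, with $\mathcal L$ a
lattice, and all $u$ such that $u-Ax\in\WW^{1,p}(\TT,\RR^2)$ and $\nabla u\in K$ almost
everywhere. Both $f_-$ and $f_+$ are unchanged if we exchange the rows of $A$, change the
sign of a row, or multiply $A$ on the right by an orthogonal matrix.

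\begin{lemma}[comparison]\label{lem:comp}
If $f\colon\M\to\RR$ is rank-one convex, $f\le C(1+|\cdot|^p)$, and $f\le|\cdot|^p$ on
$K$, then $f\le f_+$. In particular, $\fh\le f_+$. Moreover, $f_-(A)\le\fh(A)$ if
$\det A\neq0$.
\end{lemma}

\begin{proof}
Let $\Gamma$ satisfy \eqref{eq:paths}, and set $Y(s)=\Gamma(s)/s$. Almost everywhere we
have $sY'=\Gamma'-Y$ and
$$
\det(\Gamma'-Y)=\det\Gamma'-\frac{(\det\Gamma)'}s+\frac{\det\Gamma}{s^2}=0.
$$
Being rank-one convex, $f$ is locally Lipschitz. Hence, for almost every $s$ and as
$\delta\to0^+$,
$$
f(Y(s+\delta))\le f(Y(s))+\frac\delta s\bigl(f(\Gamma'(s))-f(Y(s))\bigr)+o(\delta).
$$
It follows that $(sf(Y))'\le f(\Gamma')\le|\Gamma'|^p$ almost everywhere. By Jensen's
inequality, $sf(Y(s))\le Cs+C\int_0^s|\Gamma'|^p$, and the right-hand side tends to $0$
with $s$. Integrating, we get $f(A)\le\int_0^1|\Gamma'|^p$.

For the last claim, note that $P_0(Ax)-Ax$ is $A^{-1}\ZZ^2$-periodic. If $k$ is an
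integer and $u$ is a competitor in Theorem~\ref{thm:BKS}, then $u-Ax$ extends to a
$kA^{-1}\ZZ^2$-periodic Sobolev map. This gives a competitor for $f_-(A)$.
\end{proof}

\subsection{Projections under a gradient constraint}\label{sec:proj}

Let $\TT=\RR^2/\mathcal L$. For $\bar\zeta\in\RR^2$ and $\beta>0$ with
$|\bar\zeta|\le\beta$, the set
$$
\mathcal C(\bar\zeta,\beta)=\{v\in\WW^{1,\infty}(\TT):\
|\bar\zeta+\nabla v|\le\beta\hbox{ a.e.}\}
$$
is nonempty, convex and closed in $\LL^2(\TT)$. The next statement is
\cite[Lemma~4]{burk26} for a disc and an arbitrary lattice. We recall its proof.

\begin{lemma}[projection lemma]\label{lem:proj}
Let $v\in\mathcal C(\bar\zeta,\beta)$ and $h\in\WW^{1,\infty}(\TT)$ satisfy
\begin{equation}\label{eq:vi}
\int_\TT h\,(\tilde v-v)\,\dd x\le0\qquad
\hbox{for all }\tilde v\in\mathcal C(\bar\zeta,\beta),
\end{equation}
and set $\zeta=\bar\zeta+\nabla v$. Then $\nabla h=0$ almost everywhere on
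$\{|\zeta|<\beta\}$, and $\int_\TT\zeta\cdot\nabla h\,\dd x\ge0$.
\end{lemma}

\begin{proof}
Let $w(x)=\bar\zeta\cdot x+v(x)$ be differentiable at $x_0$, with
$|\nabla w(x_0)|<\beta$. Suppose that $h(x_0)>0$. For small $\rho$ we have $h>0$ in
$B_\rho(x_0)$ and $w>w(x_0)-\beta\rho$ on $\partial B_\rho(x_0)$. For small $\eta>0$,
replacing $w$ by $\max\{w,\,w(x_0)+\eta-\beta|x-x_0|\}$ in this ball gives a function
$\tilde v$ that violates \eqref{eq:vi}. The case $h(x_0)<0$ is excluded symmetrically.
So $h=0$, and hence $\nabla h=0$, almost everywhere on $\{|\zeta|<\beta\}$.

Next, add the inequalities \eqref{eq:vi} for $\tilde v=v(\cdot\pm te_i)$. The result is
$$
\int_\TT\bigl(h(x+te_i)-h(x)\bigr)\bigl(v(x+te_i)-v(x)\bigr)\,\dd x\ge0.
$$
We divide by $t^2$, let $t\to0$ and sum over $i$. Since $\int_\TT\nabla h\,\dd x=0$, the
second claim follows.
\end{proof}

\subsection{An inequality for orthogonal fields}\label{sec:ineq}

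If a periodic gradient and a periodic divergence-free field are square integrable and
pointwise orthogonal, then their averages are orthogonal. With less integrability this
fails, and the following theorem measures the cost of the failure.

\begin{theorem}\label{thm:ineq}
Let $z=\bar z+\nabla\varphi$, with $\bar z\in\RR^2$ and $\varphi\in\WW^{1,1}(\TT)$. Let
$\sigma\in\LL^1(\TT,\RR^2)$ be divergence free, with average $\bar\sigma$, and assume
that $z\cdot\sigma=0$ almost everywhere. Let $\alpha,\beta\in\CC^1([0,T])$ be positive,
with $\alpha$ convex, and let $e$ be a unit vector such that
\begin{equation}\label{eq:feas}
|\beta(0)e+t\bar z|\le\beta(t)\qquad\hbox{for all }t\in[0,T].
\end{equation}
Then
\begin{equation}\label{eq:ineq}
e\cdot\bigl(\alpha(0)\bar z+\beta(0)\bar\sigma\bigr)+T\,\bar z\cdot\bar\sigma
\ \le\ \fint_\TT\max_{0\le t\le T}
\Bigl\{|\alpha(t)z+\beta(t)\sigma|-\int_0^t\alpha'\beta'\Bigr\}\,\dd x.
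\end{equation}
\end{theorem}

\begin{proof}
Fix an integer $J\ge1$. We set $\delta=T/J$ and, for $0\le j\le J$,
$$
t_j=j\delta,\qquad\alpha_j=\alpha(t_j),\qquad\beta_j=\beta(t_j),\qquad
\bar\zeta_j=\beta_0e+t_j\bar z .
$$
We also set
$$
b_j=\frac{\alpha_j-\alpha_{j-1}}\delta\quad(1\le j\le J),\qquad
c_k=\sum_{j=1}^kb_j(\beta_j-\beta_{j-1})\quad(0\le k\le J).
$$
The sequence $b_j$ is nondecreasing, because $\alpha$ is convex. In the first two steps
we assume that $\varphi$ is smooth, but not that $z\cdot\sigma=0$.

\smallskip\noindent{\em Step 1: the taut string.}
Let $v_0=0$, and let $(v_1,\dots,v_J)$ minimize
$$
\sum_{j=1}^J\int_\TT\Bigl(\frac{v_j-v_{j-1}}\delta-\varphi\Bigr)^2\dd x
\qquad\hbox{subject to }v_j\in\mathcal C(\bar\zeta_j,\beta_j).
$$
The constraint sets are nonempty by \eqref{eq:feas}, and the functional is convex,
continuous and coercive on $\LL^2(\TT)^J$, so a minimizer exists. Put
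$w_j=(v_j-v_{j-1})/\delta$ for $1\le j\le J$, and $w_{J+1}=\varphi$. Minimality with
respect to $v_j$ gives \eqref{eq:vi} for $v=v_j$ and the Lipschitz function
$h=w_{j+1}-w_j$.

Let $\zeta_j=\bar\zeta_j+\nabla v_j$ and $z_j=\bar z+\nabla w_j$. Then
$$
\zeta_0=\beta_0e,\qquad\zeta_j-\zeta_{j-1}=\delta z_j\quad(1\le j\le J),\qquad z_{J+1}=z.
$$
By Lemma~\ref{lem:proj}, for $1\le j\le J$,
\begin{equation}\label{eq:alt}
z_{j+1}=z_j\ \hbox{ a.e. on }\{|\zeta_j|<\beta_j\},\qquad
\int_\TT\zeta_j\cdot(z_{j+1}-z_j)\,\dd x\ge0.
\end{equation}
Consider the function
$$
H=\alpha_0\,e\cdot z_1+\sum_{j=1}^J\frac{\alpha_j}{\beta_j}\,\zeta_j\cdot(z_{j+1}-z_j).
$$
The average of $z_1$ is $\bar z$. The average of $\zeta_J\cdot\sigma$ is
$\bar\zeta_J\cdot\bar\sigma$, since $v_J$ is Lipschitz and $\sigma$ is divergence free.
Therefore \eqref{eq:alt} gives
\begin{equation}\label{eq:mean}
\fint_\TT(H+\zeta_J\cdot\sigma)\,\dd x\ \ge\
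e\cdot(\alpha_0\bar z+\beta_0\bar\sigma)+T\,\bar z\cdot\bar\sigma.
\end{equation}

\noindent{\em Step 2: a pointwise estimate.}
Fix a point outside the exceptional null sets, and write $\zeta_j=\rho_j\nu_j$ with
$0\le\rho_j\le\beta_j$ and $|\nu_j|=1$. In particular $\rho_0=\beta_0$ and $\nu_0=e$. Let
$k\in\{0,\dots,J\}$ be the last index with $\rho_k=\beta_k$. By \eqref{eq:alt},
\begin{equation}\label{eq:tail}
z_{k+1}=\dots=z_{J+1}=z,\qquad\zeta_J=\beta_k\nu_k+(T-t_k)z .
\end{equation}
Again by \eqref{eq:alt}, we may replace $\zeta_j/\beta_j$ by $\nu_j$ in every term of
$H$. Summation by parts then gives
$$
H=\alpha_k\,\nu_k\cdot z+\sum_{j=1}^k(\alpha_{j-1}\nu_{j-1}-\alpha_j\nu_j)\cdot z_j .
$$
By the Cauchy--Schwarz inequality,
$\delta\,\nu_{j-1}\cdot z_j\le\rho_j-\rho_{j-1}\le\delta\,\nu_j\cdot z_j$. As $\alpha$ is
positive, we obtain
$$
H\le\alpha_k\,\nu_k\cdot z-\sum_{j=1}^kb_j(\rho_j-\rho_{j-1}).
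$$
Since $\rho_0=\beta_0$ and $\rho_k=\beta_k$, a second summation by parts shows that
$$
\sum_{j=1}^kb_j(\rho_j-\rho_{j-1})-c_k
=\sum_{j=1}^{k-1}(b_{j+1}-b_j)(\beta_j-\rho_j)\ge0 .
$$
Together with \eqref{eq:tail}, this yields
$$
H+\zeta_J\cdot\sigma\le\nu_k\cdot(\alpha_kz+\beta_k\sigma)-c_k+(T-t_k)\,z\cdot\sigma .
$$
If $k=J$, the last term vanishes. If $k<J$, then $|z|=|z_J|\le L:=2\delta^{-1}\max\beta$.
In both cases
\begin{equation}\label{eq:point}
H+\zeta_J\cdot\sigma\le\max_{0\le j\le J}\bigl\{|\alpha_jz+\beta_j\sigma|-c_j\bigr\}
+T\min\{|z\cdot\sigma|,\,L|\sigma|\}.
\end{equation}

\noindent{\em Step 3: conclusion.}
By \eqref{eq:mean}, the left-hand side of \eqref{eq:ineq} is at most the average of the
right-hand side of \eqref{eq:point}. For fixed $J$ and $\sigma$, this average is
continuous with respect to $z\in\LL^1$: the first term is Lipschitz in $z$, and the
second is dominated by $TL|\sigma|$. The bound thus extends to all
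$\varphi\in\WW^{1,1}(\TT)$. If $z\cdot\sigma=0$ almost everywhere, the second term
disappears. Finally, $\max_j|c_j-\int_0^{t_j}\alpha'\beta'|\to0$ as $J\to\infty$, and
\eqref{eq:ineq} follows.
\end{proof}

\subsection{The optimal staircase}\label{sec:stair}

We now construct, at the same time, a laminate and the weights $\alpha,\beta$ that
certify its optimality.

\begin{lemma}\label{lem:ode}
Problem \eqref{eq:ode} has exactly one solution on $(0,\frac\pi4)$ that tends to
$\frac\pi4$ as $\omega\to\frac\pi4$.
\end{lemma}

\begin{proof}
Let $R(\omega,\gamma)$ be the right-hand side of the equation. It is smooth for
$0\le\gamma<\omega\le\frac\pi4$, it vanishes for $\gamma=0$ and is otherwise positive
there, and it tends to $+\infty$ at each point of the diagonal
$0<\gamma=\omega<\frac\pi4$.

For small $\delta>0$, solve the equation backwards from
$\gamma_\delta(\frac\pi4)=\frac\pi4-\delta$. By uniqueness, $\gamma_\delta$ cannot reach
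$0$. Nor can it reach the diagonal, near which $R>1$, so that $\omega-\gamma_\delta$
grows as $\omega$ decreases. Thus $\gamma_\delta$ is defined on $(0,\frac\pi4]$, and it
increases to a limit $\gamma$ as $\delta\downarrow0$.

Given $[\omega_1,\omega_2]\subset(0,\frac\pi4)$, choose $\eta>0$ such that
$\omega_2+\eta<\frac\pi4$, and $R\ge2$ whenever $\omega\in[\omega_1,\omega_2+\eta]$ and
$0<\omega-\gamma\le\eta$. Then $\omega-\gamma_\delta\ge\eta$ on $[\omega_1,\omega_2]$;
otherwise this difference would decrease at a rate at least $1$ and vanish before
$\omega_2+\eta$. We may therefore pass to the limit in the equation. Since
$\gamma_\delta\le\gamma<\omega$ for all $\delta$, the limit at $\frac\pi4$ is $\frac\pi4$.

As for uniqueness, for $0<\gamma<\omega<\frac\pi4$ we have
$$
\partial_\gamma\log R\ge2\bigl(\cot2\gamma-\cot(\omega+\gamma)\bigr)
+\bigl(\cot(\omega-\gamma)-\tan(\omega+\gamma)\bigr)>0 .
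$$
So the distance between two solutions is nondecreasing in $\omega$. If it tends to $0$ at
$\frac\pi4$, it vanishes identically.
\end{proof}

We use the abbreviations
$$
S=\sin(\omega+\gamma),\qquad\lambda=\frac{\sin(\omega-\gamma)}S\in[0,1),\qquad
\Lambda=\frac{\sin2\omega\,\sin2\gamma}{2\,(1+(q-2)S^2)}>0 .
$$
Fix $\omega_0\in(0,\frac\pi4]$ and $r_0>0$. Denoting by a dot the derivative with respect
to a new variable $\tau\ge0$, consider the system
\begin{equation}\label{eq:sys}
\dot\omega=\tfrac12\lambda\sin2\omega,\qquad\dot\gamma=\Lambda\cot(\omega+\gamma),\qquad
\dot r=(q-1)\Lambda r,
\end{equation}
with initial values $\omega_0$, $\gamma_0=\gamma(\omega_0)$ and $r_0$. The first two
equations define a vector field that is smooth near $(\frac\pi4,\frac\pi4)$ and vanishes
at that point. If $\omega_0=\frac\pi4$, the two angles are constant. Otherwise
$\dot\omega>0$ and $\dot\gamma/\dot\omega=R(\omega,\gamma)$, so $(\omega,\gamma)$ moves
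along the graph of Lemma~\ref{lem:ode} towards the equilibrium, which it cannot reach in
finite time. In both cases the solution exists for all $\tau\ge0$. Along it we define
$$
a=\frac{rS}{\sin\omega},\qquad b=\frac{rS}{\cos\omega},\qquad
y=r(\cos\gamma,\sin\gamma),\qquad(\alpha,\beta)=r^{p-2}y,
$$
and we mark values at $\tau=0$ by the subscript $0$. We have $r\le a$, and the addition
formulas give
\begin{equation}\label{eq:y}
y_1=\frac{1+\lambda}2\,a,\qquad y_2=\frac{1-\lambda}2\,b,\qquad\hbox{so that}\quad
y_1b+y_2a=ab.
\end{equation}

\begin{lemma}\label{lem:traj} The following properties hold.

\smallskip
{\rm(i)} $(\dot a,\dot b)=(a,b)-y$. The functions $a$ and $b$ are increasing,
$ab=a_0b_0e^\tau$, and $a,b,r=O(e^{\tau/2})$.

\smallskip
{\rm(ii)} There is a smooth function $\mu>0$ such that
$(\dot\alpha,\dot\beta)=\mu\,(b,a)$ and $\frac{\dd}{\dd\tau}(r^p/q)=\mu ab$.

\smallskip
{\rm(iii)} The integrals $E=\int_0^\infty r^pe^{-\tau}\,\dd\tau$ and
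$T_*=\int_0^\infty\mu\,\dd\tau$ are finite, and
\begin{gather}
a_0b_0T_*=\frac{E-r_0^p}q,\qquad\alpha_0a_0+\beta_0b_0=E-2a_0b_0T_*,\label{eq:two}\\
E=r_0^p\Bigl(1+\frac p{2-p}\,\frac{\sin2\gamma_0}{\sin2\omega_0}\Bigr).\label{eq:E}
\end{gather}
\end{lemma}

\begin{proof}
(i) From $b/a=\tan\omega$ we get $\frac{\dd}{\dd\tau}\log(b/a)=\lambda$. From
$ab=2r^2S^2/\sin2\omega$ we get
\begin{align*}
\frac{\dd}{\dd\tau}\log(ab)
&=2\Lambda\bigl(q-1+\cot^2(\omega+\gamma)\bigr)
+2\dot\omega\bigl(\cot(\omega+\gamma)-\cot2\omega\bigr)\\
&=\frac{\sin2\omega\,\sin2\gamma}{S^2}+\frac{\sin^2(\omega-\gamma)}{S^2}=1 .
\end{align*}
Hence $\dot a=\frac{1-\lambda}2a=a-y_1$ and $\dot b=\frac{1+\lambda}2b=b-y_2$. The growth
bounds follow from $\tan\omega_0\le b/a\le1$ and $r\le a$.

(ii) Since $(p-1)(q-1)=1$,
$$
(\dot\alpha,\dot\beta)
=r^{p-1}\Lambda\bigl((\cos\gamma,\sin\gamma)+\cot(\omega+\gamma)(-\sin\gamma,\cos\gamma)\bigr)
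=\frac{r^{p-1}\Lambda}S(\sin\omega,\cos\omega),
$$
which is a positive multiple of $(b,a)$. The gradient of $|(\alpha,\beta)|^q/q=r^p/q$
with respect to $(\alpha,\beta)$ is $y$, and $y\cdot(b,a)=ab$ by \eqref{eq:y}.

(iii) As $p<2$, the functions $r^pe^{-\tau}$ and $(\alpha a+\beta b)e^{-\tau}$ decay
exponentially. By (i) and (ii),
$$
\frac{\dd}{\dd\tau}\Bigl(\frac{r^p}q\,e^{-\tau}\Bigr)=a_0b_0\mu-\frac{r^p}q\,e^{-\tau},
\qquad
\frac{\dd}{\dd\tau}\bigl((\alpha a+\beta b)e^{-\tau}\bigr)=2a_0b_0\mu-r^pe^{-\tau}.
$$
Integration over $(0,\infty)$ gives $T_*<\infty$ and \eqref{eq:two}. Eliminating $T_*$, we
find $\alpha_0a_0+\beta_0b_0-r_0^p=\frac{2-p}p(E-r_0^p)$. This is \eqref{eq:E}, because
$$
\alpha a+\beta b=r^p\,\frac{2S\cos(\omega-\gamma)}{\sin2\omega}
=r^p\Bigl(1+\frac{\sin2\gamma}{\sin2\omega}\Bigr).
$$
\end{proof}

With the initial values $(\omega_0,r_0)$ we associate the matrices
\begin{equation}\label{eq:seg}
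B(\tau)=\frac12\begin{pmatrix}a&-b\\ a&b\end{pmatrix},\qquad
M=r_0\begin{pmatrix}\cos\gamma_0&-\sin\gamma_0\\0&0\end{pmatrix},\qquad
A^\theta=(1-\theta)M+\theta B(0).
\end{equation}
By \eqref{eq:y},
\begin{equation}\label{eq:rk1}
M_1=B_1(0)+\lambda_0B_2(0).
\end{equation}
Therefore $B(0)-M$ has rank one, and $\det A^\theta=\theta\det B(0)=\frac12\theta a_0b_0$.
We shall compute $f_-$ and $f_+$ on the segment $0\le\theta\le1$, and then check that, up
to symmetries, these segments contain all invertible matrices.

\subsection{Proof of the lower bound}\label{sec:lower}

\begin{proposition}\label{prop:lower}
For $0<\theta\le1$ we have $f_-(A^\theta)\ge(1-\theta)r_0^p+\theta E$.
\end{proposition}

\begin{proof}
Let $u$ be a competitor for $f_-(A^\theta)$. With the notation
$\xi^\perp=(\xi_2,-\xi_1)$, set
$$
z=\nabla(u_1+u_2),\qquad\sigma=\bigl(\nabla(u_2-u_1)\bigr)^\perp .
$$
The field $\sigma$ is divergence free. Since $\nabla u\in K$, we have $z\cdot\sigma=0$ and
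$|z|=|\sigma|=|\nabla u|$ almost everywhere. The averages are
\begin{align*}
\bar z&=(1-\theta)r_0(\cos\gamma_0,-\sin\gamma_0)+\theta(a_0,0),\\
\bar\sigma&=(1-\theta)r_0(\sin\gamma_0,\cos\gamma_0)+\theta(b_0,0),
\end{align*}
so that $|\bar z|\le a_0$ and $\bar z\cdot\bar\sigma=2\det A^\theta=\theta a_0b_0$.

We regard $\alpha$, $\beta$ and $r$ as functions of $t=\int_0^\tau\mu\in[0,T_*)$. By
Lemma~\ref{lem:traj}, the derivatives $\alpha'=b$ and $\beta'=a$ are increasing, and
$\int_0^t\alpha'\beta'=(r^p-r_0^p)/q$. In particular $\alpha$ is convex, and
$\beta(t)\ge\beta_0+ta_0$, which gives \eqref{eq:feas} with $e=e_1$. By Young's
inequality, for every $t$,
$$
|\alpha z+\beta\sigma|-\int_0^t\alpha'\beta'
=r^{p-1}|\nabla u|-\frac{r^p}q+\frac{r_0^p}q\le\frac{|\nabla u|^p}p+\frac{r_0^p}q .
$$
We apply Theorem~\ref{thm:ineq} with $T<T_*$, let $T\to T_*$, and use \eqref{eq:two}:
\begin{align*}
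\frac1p\fint_\TT|\nabla u|^p\,\dd x
&\ge(1-\theta)r_0^p+\theta\,(\alpha_0a_0+\beta_0b_0+a_0b_0T_*)-\frac{r_0^p}q\\
&=(1-\theta)r_0^p+\theta\Bigl(\frac Ep+\frac{r_0^p}q\Bigr)-\frac{r_0^p}q
=\frac{(1-\theta)r_0^p+\theta E}p .\qedhere
\end{align*}
\end{proof}

\subsection{Proof of the upper bound and of Theorem A}\label{sec:upper}

\begin{proposition}\label{prop:upper}
For $0<\theta\le1$ we have $f_+(A^\theta)\le(1-\theta)r_0^p+\theta E$.
\end{proposition}

\begin{proof}
We begin with two general remarks. First, $f_+(A)\le C|A|^p$ for all $A$. Indeed, for
$j\ge0$ let $\Gamma(4^{-j})=2^{-j}A$, let $\Gamma(\frac12\,4^{-j})$ have rows $2^{-j}A_1$
and $2^{-j-1}A_2$, and interpolate affinely. The determinant is affine along directions in
$K$, so \eqref{eq:paths} holds. The energy is at most $\sum_j4^{-j}(2^{j+1}|A|)^p$, which
is finite for $p<2$.

Second, suppose that a path $\Gamma$ on $[s_0,1]$ ends at $A$ and satisfies
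$\Gamma'\in K$ and $\det\Gamma(s)=s\det A$. Then
\begin{equation}\label{eq:dp}
f_+(A)\le s_0\,f_+\Bigl(\frac{\Gamma(s_0)}{s_0}\Bigr)+\int_{s_0}^1|\Gamma'|^p\,\dd s.
\end{equation}
To see this, extend $\Gamma$ to $[0,s_0]$ by $s_0\tilde\Gamma(s/s_0)$, where
$\tilde\Gamma$ is any admissible path for $\Gamma(s_0)/s_0$. The choice
$\Gamma(s)=\theta B(0)+(s-\theta)M=sA^{\theta/s}$ on $[\theta,1]$ gives
$$
f_+(A^\theta)\le\theta f_+(B(0))+(1-\theta)r_0^p .
$$

It remains to show that $f_+(B(0))\le E$. Let $D=\det B(0)$, and let
$\Gamma(s)=sB(\tau)$ with $s=e^{-\tau}$. By Lemma~\ref{lem:traj}(i) we have
$\det\Gamma(s)=sD$, and the rows of $\Gamma'$ are $\frac12(y_1,-y_2)$ and
$\frac12(y_1,y_2)$. In view of \eqref{eq:y},
$$
|\Gamma_1'|=|\Gamma_2'|=\frac r2,\qquad
\det(\Gamma_1',\Gamma_2)=\det(\Gamma_1,\Gamma_2')=\frac D2 .
$$
Fix $s_0=e^{-\tau_0}$, and divide $[s_0,1]$ into intervals of length $\delta$. On each of
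them replace $\Gamma$ by two consecutive segments with the same initial and final points,
one moving only the first row and the other only the second. Each segment has length
$\frac12r\delta+O(\delta^2)$, and along it the determinant increases affinely by
$\frac12D\delta+O(\delta^2)$. For small $\delta$ we can thus parameterize the polygonal
path by $s=\det/D$. Its velocity lies in $K$ and has modulus $r+O(\delta)$. Letting
$\delta\to0$ in \eqref{eq:dp}, we obtain
$$
f_+(B(0))\le Ce^{-\tau_0}|B(\tau_0)|^p+\int_0^{\tau_0}r^pe^{-\tau}\,\dd\tau .
$$
By Lemma~\ref{lem:traj}(i), the right-hand side tends to $E$ as $\tau_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $\det A=0$, consider the path that moves the first row straight from $0$ to $A_1$, and
then the second from $0$ to $A_2$, at speed $N(A)$. It satisfies \eqref{eq:paths}. Hence
$f_+(A)\le N(A)^p=\fh(A)$, and equality holds by Lemma~\ref{lem:comp}.

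Let $\det A\ne0$. By Lemma~\ref{lem:comp}, it suffices to show that the right-hand side of
\eqref{eq:formula} is at most $f_-(A)$ and at least $f_+(A)$. By the symmetries of $f_\pm$
we may assume that $|A_1|\ge|A_2|$, $A_1\cdot A_2\ge0$ and $\det A>0$. The left-hand side
of \eqref{eq:angle} minus the right-hand side tends to $\det A$ as $\omega\to0$, and
equals $-A_1\cdot A_2$ at $\omega=\frac\pi4$. So there is a solution in $(0,\frac\pi4]$.

Let $\omega_0$ be any solution, and rotate the rows so that
$A_2=|A_2|(\cos\omega_0,\sin\omega_0)$. The vector $\xi=A_1+\lambda_0A_2$ satisfies
$\det(\xi,A_2)=\det A$ and, by \eqref{eq:angle},
$\xi\cdot A_2=\det A\,\cot(\omega_0+\gamma_0)$. The oriented angle from $\xi$ to $A_2$ is
therefore $\omega_0+\gamma_0$; that is,
\begin{equation}\label{eq:r}
A_1+\lambda_0A_2=r_0(\cos\gamma_0,-\sin\gamma_0),\qquad r_0:=\frac{\det A}{|A_2|S_0}.
\end{equation}
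Define $M$ and $B=B(0)$ by \eqref{eq:seg} with these $\omega_0$ and $r_0$. Then
$A_2=\theta B_2$ for some $\theta>0$. By \eqref{eq:r} and \eqref{eq:rk1},
$$
A_1=M_1-\lambda_0\theta B_2=(1-\theta)M_1+\theta B_1,
$$
so that $A=A^\theta$. Moreover $\theta\le1$. Otherwise, as $|B_1|=|B_2|$ and
$\lambda_0<1$, we would have
$$
|A_1|=|B_1-\lambda_0(\theta-1)B_2|<\theta|B_2|=|A_2|.
$$
Propositions~\ref{prop:lower} and~\ref{prop:upper} now give
$f_+(A)\le(1-\theta)r_0^p+\theta E\le f_-(A)$. The middle term equals the right-hand side
of \eqref{eq:formula}, by \eqref{eq:E} and the identity
$\det A=\frac12\theta a_0b_0=\theta r_0^2S_0^2/\sin2\omega_0$.
\end{proof}

\section{Further properties of \texorpdfstring{$\fh$}{f\_hom}}\label{sec:cons}

Theorem~A(i) and Lemma~\ref{lem:comp} immediately give a description of $\fh$ in which
only rank-one convexity appears.

\begin{corollary}[rank-one convex envelope]
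For $1<p<2$, the function $\fh$ is the largest rank-one convex function that grows at
most like $|A|^p$ and does not exceed $|A|^p$ on $K$.
\end{corollary}

The growth condition cannot be omitted, since any multiple of $|\det A|$ vanishes on $K$.
The explicit formula also gives the exact rate of divergence at the critical exponent.

\begin{corollary}[sharp constant as $p\to2^-$]\label{cor:limit}
For every $A\in\M$,
$$
\lim_{p\to2^-}(2-p)\fh(A)=2\,|\det A|.
$$
\end{corollary}

\begin{proof}
We may assume that $\det A\neq0$ and $|A_1|\ge|A_2|$. Let
$\kappa(\omega)=\sin2\gamma/\sin^2(\omega+\gamma)$. By \eqref{eq:ode},
$$
\frac{\dd}{\dd\omega}\log\kappa
=-\frac{(q-2)\sin(2\omega+2\gamma)}{1+(q-2)\sin^2(\omega+\gamma)}\in[-(q-2),0].
$$
Since $\kappa(\frac\pi4)=1$, we have $1\le\kappa\le e^{(q-2)\pi/4}$, so $\kappa\to1$
uniformly as $p\to2^-$. By \eqref{eq:r}, the number $r$ in \eqref{eq:formula} lies between
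$|A_1|$ and $N(A)$ for every $p$. The claim now follows from \eqref{eq:formula}.
\end{proof}

\section{The critical and supercritical cases \texorpdfstring{$p\ge2$}{p>=2}}
\label{sec:super}In this section $p\ge2$, and $\Omega\subset\RR^n$ and $\Z\subset\RR^m$ are as in
Theorem~B. We write $|\cdot|_1$ for the $\ell^1$ norm of $\RR^m$. Note that $|A|\le N(A)$
for all $A$, and that
\begin{equation}\label{eq:Nop}
N(A)=\max_{|\nu|=1}|A\nu|_1\qquad\hbox{if }\rank A\le1 .
\end{equation}
We denote by $F''$ the $\Gamma$-limsup of $F^p_\e$, which is lower semicontinuous in
$\LL^p$. The lower bound is proved as in \cite{BKS}.

\begin{proposition}[lower bound]\label{prop:liminf}
If $u_\e\to u$ in $\LL^p$, then $\liminf_{\e\to0}F^p_\e(u_\e)\ge F^p_0(u)$.
\end{proposition}

\begin{proof}
We may suppose that the energies are bounded, so that $u_\e\rightharpoonup u$ in
$\WW^{1,p}$. Almost everywhere, $\nabla u_\e$ has at most one nonzero row. Hence its
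$2\times2$ minors vanish and $|\nabla u_\e|=N(\nabla u_\e)$. For $p\ge2$ these minors
converge to those of $\nabla u$ in the sense of distributions \cite{Ball}, so that
$\rank\nabla u\le1$. The inequality follows from the convexity of $N^p$.
\end{proof}

\subsection{Recovery sequences for maps with image of finite length}

\begin{lemma}[composition]\label{lem:compos}
Let $\Sigma\subset\RR^m$ be a finite union of compact sets, and let
$\Phi\colon\Sigma\to\RR^m$ be $L$-Lipschitz for $|\cdot|_1$ on each of them. If
$u\in\WW^{1,p}(\Omega,\Sigma)$ and $\rank\nabla u\le1$ almost everywhere, then
$F^p_0(\Phi\circ u)\le L^pF^p_0(u)$.
\end{lemma}

\begin{proof}
Let $y\in\Sigma$. Every point $y'\in\Sigma$ close enough to $y$ lies with $y$ in one of
the given sets, so that $|\Phi(y')-\Phi(y)|_1\le L|y'-y|_1$. By compactness of the
parameter interval, every absolutely continuous curve $c\colon[s,t]\to\Sigma$ satisfies
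$|\Phi(c(t))-\Phi(c(s))|_1\le L\int_s^t|c'|_1$. We apply this to the restrictions of $u$
to almost all lines parallel to $\nu$, for $\nu$ in a countable dense set of directions.
It follows that $\Phi\circ u\in\WW^{1,p}$ and that, almost everywhere,
$|\nabla(\Phi\circ u)\nu|_1\le L|\nabla u\,\nu|_1$ for all $\nu$. Thus
$\nabla(\Phi\circ u)$ has rank at most one, and \eqref{eq:Nop} gives the claim.
\end{proof}

\begin{proposition}[upper bound for special maps]\label{prop:special}
Let $\Sigma\subset\RR^m$ be a finite union of Lipschitz images of $[0,1]$. If
$u\in\WW^{1,p}(\Omega,\Sigma)$ and $\rank\nabla u\le1$ almost everywhere, then
$F''(u)\le F^p_0(u)$.
\end{proposition}

\begin{proof}
{\em Step 1: polygonal sets.}
Suppose that $\Sigma$ is a finite union of segments and points. Given $\eta>0$, write it
as a finite graph whose edges are segments shorter than $\eta$ that meet only at vertices.
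Let $\Phi_\e$ send each vertex to a nearest point of $\e(\frac12+\ZZ)^m$, and each edge,
at constant speed, to a path in $\e\Z$ with monotone components. Then
$|\Phi_\e(y)-y|\le C(\eta+\e)$. On an edge $[y,y']$, the Lipschitz constant of $\Phi_\e$
for $|\cdot|_1$ is $|\Phi_\e(y)-\Phi_\e(y')|_1/|y-y'|_1$, which tends to $1$ as $\e\to0$.
By Lemma~\ref{lem:compos},
$$
\limsup_{\e\to0}F^p_\e(\Phi_\e\circ u)\le F^p_0(u),
$$
and a diagonal argument as $\eta\to0$ concludes this case.

\smallskip\noindent{\em Step 2: the general case.}
We use the density, coarea and covering theorems of \cite[Chapter~2]{AFP}. The set
$\Sigma$ is rectifiable and has finite length, so it has density one at
$\mathcal H^1$-almost each of its points $y$. At such a point, for small $\rho$,
$$
\int_0^\rho\#\bigl(\Sigma\cap\partial B_s(y)\bigr)\,\dd s
\le\mathcal H^1\bigl(\Sigma\cap B_\rho(y)\bigr)<3\rho .
$$
Thus there are arbitrarily small spheres centered at $y$ that meet $\Sigma$ in at most
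two points. Given $\eta>0$, the Vitali--Besicovitch theorem provides finitely many
disjoint closed balls $D_j$ of radius less than $\eta$, and points $y^j,\tilde y^j\in D_j$,
such that $\Sigma\cap\partial D_j\subset\{y^j,\tilde y^j\}$ and the compact set
$\Sigma_0=\Sigma\setminus\bigcup_j{\rm int}\,D_j$ has length less than $\eta$.

For each $i$, cover the projection of $\Sigma_0$ on the $i$-th axis by a finite union
$O_i$ of open intervals with $|O_i|<\eta$. Define $\Theta\colon\RR^m\to\RR^m$ by
$$
\Theta_i(y)=\int_0^{y_i}\chi_{\RR\setminus O_i}(s)\,\dd s .
$$
This map is $1$-Lipschitz for $|\cdot|_1$, it moves points by at most $m\eta$, and
$\Theta(\Sigma_0)$ is a finite set. Let $\ell_j$ be the $|\cdot|_1$-length of the segment
$[\Theta(y^j),\Theta(\tilde y^j)]$. Let $\Pi_j(y)$ be the point of this segment whose
$|\cdot|_1$-distance from $\Theta(y^j)$ is $\min\{|y-\Theta(y^j)|_1,\ell_j\}$. Then
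$\Pi_j$ is a $1$-Lipschitz retraction onto the segment. We set
$$
\Phi=\Theta\ \hbox{ on }\Sigma_0,\qquad\Phi=\Pi_j\circ\Theta\ \hbox{ on }\Sigma\cap D_j .
$$
The definitions agree on $\Sigma_0\cap D_j\subset\{y^j,\tilde y^j\}$. The image of $\Phi$
lies in a finite union of segments and points, and $|\Phi(y)-y|\le C\eta$. By Step~1 and
Lemma~\ref{lem:compos}, $F''(\Phi\circ u)\le F^p_0(\Phi\circ u)\le F^p_0(u)$. We conclude
by letting $\eta\to0$.
\end{proof}

\subsection{Recovery sequences for arbitrary maps of rank at most one}

An {\em $\RR$-tree} is a geodesic metric space in which any two points are joined by only
one arc. We use three standard facts. A complete metric space with approximate midpoints
is a length space \cite[Section~2.4]{BBI}. A length space without simple closed curves is
an $\RR$-tree. Every point of an $\RR$-tree has a unique nearest point in a given nonempty
closed subtree, and the resulting retraction is $1$-Lipschitz. For the last two see
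\cite[Section~2]{GH}.

Let $\widetilde\Omega$ be the universal covering of $\Omega$, with the lifted Euclidean
metric, and let $G$ be its group of deck transformations. The group $G$ is finitely
generated, because $\Omega$ is the interior of a compact topological manifold with
boundary. We identify functions on $\Omega$ with $G$-invariant functions on
$\widetilde\Omega$.

Let $u\in\WW^{1,p}(\Omega,\RR^m)$ satisfy $\rank\nabla u\le1$ almost everywhere. Choose a
measurable vector field $\xi$ on $\Omega$, parallel to every $\nabla u_i$, with
$|\xi|=N(\nabla u)$. Writing $[-\xi,\xi]$ for the segment from $-\xi$ to $\xi$, we define
$$
\mathcal A=\bigl\{w\in\WW^{1,p}_{\rm loc}(\widetilde\Omega):\
\nabla w\in[-\xi,\xi]\hbox{ a.e.}\bigr\}.
$$
This class is $G$-invariant and contains the functions $\pm u_1\pm\dots\pm u_m$. It is
stable under adding constants, changing sign, and taking the maximum or minimum of two
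functions. It also contains every finite almost everywhere limit of its elements. Indeed,
by the Poincar\'e inequality and Rellich's theorem such a sequence converges weakly in
$\WW^{1,p}_{\rm loc}$, and the constraint is convex.

\begin{theorem}[factorization of Sobolev maps]\label{thm:tree}
There are a complete separable $\RR$-tree $(X,d)$ on which $G$ acts by isometries, a
$G$-equivariant map $P\colon\widetilde\Omega\to X$ defined almost everywhere, and a
$G$-invariant $1$-Lipschitz map $\psi\colon X\to(\RR^m,|\cdot|_1)$, such that
$u=\psi\circ P$ and:

\smallskip
{\rm(i)} $g\circ P\in\mathcal A$ for every $1$-Lipschitz function $g\colon X\to\RR$;

\smallskip
{\rm(ii)} every $w\in\mathcal A$ is almost everywhere equal to $g\circ P$ for some such $g$.
\end{theorem}

\begin{proof}
{\em Step 1: the metric space.}
Let $\mathcal D\subset\mathcal A$ be a countable $G$-invariant subset that is dense for
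$\LL^1_{\rm loc}$ convergence and contains the functions $\pm u_1\pm\dots\pm u_m$. Cover
$\Omega$ by countably many balls compactly contained in it, and consider all their lifts
$U\subset\widetilde\Omega$. Let $M_U$ be the Hardy--Littlewood maximal function of
$|\xi|\chi_U$, where $U$ is regarded as a Euclidean ball. Let $E$ be the set of points $x$
that are Lebesgue points of all $w\in\mathcal D$ and satisfy $M_U(x)<\infty$ whenever
$x\in U$. This set is $G$-invariant and has full measure. Using precise representatives,
we define
$$
d(x,x')=\sup_{w\in\mathcal D}|w(x)-w(x')|,\qquad x,x'\in E .
$$
The pointwise estimate for Sobolev functions on a ball (see \cite{Haj}) gives
$$
d(x,x')\le C_n|x-x'|\bigl(M_U(x)+M_U(x')\bigr)\qquad\hbox{for }x,x'\in E\cap U .
$$
Since $\widetilde\Omega$ is connected, $d$ is a finite pseudodistance. Let $P$ be the
quotient map onto the associated metric space. This space is separable, because $P$ is
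Lipschitz on each of the countably many sets $E\cap U\cap\{M_U\le k\}$.

For $x_0\in E$, the function $d(x_0,\cdot)=\sup_{\mathcal D}|w-w(x_0)|$ belongs to
$\mathcal A$. In particular, $P$ is measurable. We remove from $E$ the points $x$ such
that some ball centered at $P(x)$ has a null preimage. They form a $G$-invariant set,
which is null by separability. Let $X$ be the completion of the image of the remaining
points. Then
\begin{equation}\label{eq:supp}
|P^{-1}(O)|>0\qquad\hbox{for every nonempty open set }O\subset X .
\end{equation}
The invariance of $\mathcal D$ gives the isometric action of $G$. The inequality
$|u(x)-u(x')|_1\le d(x,x')$ defines $\psi$.

To prove (i), write $g=\inf_k\{g(P(x_k))+d(P(x_k),\cdot)\}$, with $(P(x_k))$ dense in $X$,
and use the closure properties of $\mathcal A$. To prove (ii), note that $w$ is an almost
everywhere limit of elements of $\mathcal D$. Hence $|w(x)-w(x')|\le d(x,x')$ for $x,x'$
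in a set of full measure, whose image is dense in $X$ by \eqref{eq:supp}. From (ii) and
\eqref{eq:supp} we also deduce:
\begin{equation}\label{eq:stl}
\hbox{if $g$ is continuous on $X$ and $g\circ P\in\mathcal A$, then $g$ is $1$-Lipschitz.}
\end{equation}

\noindent{\em Step 2: $X$ is a length space.}
For $\delta>0$, let $d_\delta(a,b)$ be the infimum of $\sum_id(a_{i-1},a_i)$ over finite
chains from $a$ to $b$ with steps shorter than $\delta$. Fix $a\in X$ and $L>0$, and set
$g=\min\{d_\delta(a,\cdot),L\}$. Then $|g(b)-g(b')|\le d(b,b')$ whenever $d(b,b')<\delta$.
Being bounded, $g$ is Lipschitz, so $g\circ P\in\WW^{1,p}_{\rm loc}$ by (i). On each open
ball of radius $\delta/2$, $g$ coincides with a $1$-Lipschitz function defined on $X$, and
countably many such balls cover $X$. By (i) and the locality of the gradient,
$g\circ P\in\mathcal A$. Thus $g\le d(a,\cdot)$ by \eqref{eq:stl}. As $L$ is arbitrary,
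$d_\delta=d$ for every $\delta$, and $X$ has approximate midpoints.

\smallskip\noindent{\em Step 3: local constancy.}
Let $h$ be Lipschitz on $X$, let $O\subset X$ be open, and suppose that
$\nabla(h\circ P)=0$ almost everywhere on $P^{-1}(O)$. We claim that $h$ is locally
constant in $O$. Let $B_\rho(a)\subset O$ and, for $k>0$, set
$$
g=\min\bigl\{k\,|h-h(a)|,\ (\rho-d(a,\cdot))_+\bigr\}.
$$
At almost every point, $\nabla(g\circ P)$ is either zero or the gradient of
$(\rho-d(a,P))_+\in\mathcal A$. By \eqref{eq:stl}, $g(b)\le d(a,b)$ for all $b$. If
$d(a,b)<\rho/2$, this forces $k|h(b)-h(a)|\le d(a,b)$. Letting $k\to\infty$ proves the
claim.

\smallskip\noindent{\em Step 4: absence of loops.}
Suppose that $X$ contains a simple closed curve, and divide it into four consecutive
closed arcs $I_1,\dots,I_4$. Choose Lipschitz functions $g_1,g_2\colon X\to[0,1]$ such that
$$
g_1=0\hbox{ near }I_1,\quad g_1=1\hbox{ near }I_3,\qquad
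g_2=0\hbox{ near }I_2,\quad g_2=1\hbox{ near }I_4 .
$$
The functions $w_i=g_i\circ P$ belong to $\WW^{1,2}_{\rm loc}$, because $p\ge2$, and their
gradients are parallel. By mollification,
$$
\dd(w_1\,\dd w_2)=\dd w_1\wedge\dd w_2=0
$$
in the sense of distributions. As $\widetilde\Omega$ is simply connected,
$w_1\nabla w_2=\nabla w$ for some $w\in\WW^{1,p}_{\rm loc}(\widetilde\Omega)$. A positive
multiple of $w$ lies in $\mathcal A$, so $w=h\circ P$ with $h$ Lipschitz, by (ii).

By Step~3, $h$ is constant on the connected set $I_4\cup I_1\cup I_2$, which contains both
endpoints of $I_3$. Again by Step~3, $h-g_2$ is constant on $I_3$. This is impossible,
since $g_2$ takes the values $0$ and $1$ at those endpoints. Hence $X$ is an $\RR$-tree.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Proposition~\ref{prop:liminf}, it remains to show that $F''(u)\le F^p_0(u)$ for $u$ as
above. Let $\tau_1,\dots,\tau_l$ generate $G$, and let $(a_i)_{i\ge0}$ be dense in $X$.
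Denoting by $[a,b]$ the arc from $a$ to $b$, set
$$
Y_k=\bigcup_{i\le k}[a_0,a_i]\ \cup\ \bigcup_{j\le l}[a_0,\tau_ja_0],\qquad
X_k=\overline{\bigcup_{\tau\in G}\tau Y_k}.
$$
The sets $\tau Y_k$ and $\tau\tau_jY_k$ share the point $\tau\tau_ja_0$. So the union of
the translates is path connected, and $X_k$ is a closed $G$-invariant subtree. The
nearest-point retraction $R_k\colon X\to X_k$ is $1$-Lipschitz and commutes with $G$.
Therefore
$$
u^k=\psi\circ R_k\circ P
$$
is $G$-invariant; that is, it is a map on $\Omega$. Since $\psi$ is invariant and $Y_k$ is
compact, $u^k$ takes values in $\psi(X_k)=\psi(Y_k)$, which is a finite union of Lipschitz
curves.

By Theorem~\ref{thm:tree}(i), all the functions $\pm u^k_1\pm\dots\pm u^k_m$ belong to
$\mathcal A$. Hence $\nabla u^k_i=c_i\xi$ with $\sum_i|c_i|\le1$ almost everywhere, so that
$u^k\in\WW^{1,p}(\Omega,\RR^m)$,
$$
\rank\nabla u^k\le1\qquad\hbox{and}\qquad N(\nabla u^k)\le N(\nabla u).
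$$
Moreover $|u^k-u|_1\le{\rm dist}(P,X_k)\to0$ almost everywhere. With the gradient bound,
the Poincar\'e inequality and Rellich's theorem, this implies that $u^k\to u$ in
$\LL^p(\Omega,\RR^m)$. By Proposition~\ref{prop:special},
$$
F''(u)\le\liminf_{k\to\infty}F''(u^k)\le\liminf_{k\to\infty}F^p_0(u^k)\le F^p_0(u).
$$
\end{proof}

\section{Concluding remarks: vortices and other networks}\label{sec:final}

In \cite{BKS} the factor $(2-p)^{-1}$ is explained heuristically by counting vortices.
Corollary~\ref{cor:limit} shows that such a count gives the right order but too large a
constant. A $0$-homogeneous map that winds at constant speed around $\partial Q$ carries
one unit of distributional Jacobian, and its energy in a disc of radius $\rho$ is
$$
\frac{4^p(2\pi)^{1-p}\rho^{2-p}}{2-p}\ \sim\ \frac8\pi\cdot\frac1{2-p}
\qquad\hbox{as }p\to2^- .
$$
When $\e\to0$ is taken first, the optimal constant per unit Jacobian is $2<8/\pi$, and it
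is reached by laminates of infinite order.

Theorems~A and~B complete the description of the $\Gamma$-limit for the planar square
network. We have not computed the subcritical density for other periodic networks, or for
targets of dimension $m\ge3$. Theorem~\ref{thm:ineq} does not refer to any network, but
our choice of weights uses the symmetry that exchanges the two planes of $K$. We do not
know whether a one-dimensional formula like \eqref{eq:1d} holds without it.

\begin{thebibliography}{99}

\bibitem{burk26}
A.~Agazzi, K.~Astala, R.~Ba\~nuelos, G.~Bruno, G.~Cassese, D.~Faraco, A.~Guerra,
M.~Hormozi, B.~Kirchheim, A.~Koski, V.~Kova\v c, J.~Kristensen, F.~Pasqualotto,
I.~Prause, E.~Saksman, V.~\v Sver\'ak, L.~Sz\'ekelyhidi, R.~Tione, A.~Volberg and H.~Yang.
Sharp higher integrability theory, Part~I: The $L^p$-norm of the Beurling--Ahlfors
transform. arXiv:2609.28311, 2026.

\bibitem{AFP}
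L.~Ambrosio, N.~Fusco and D.~Pallara.
{\em Functions of Bounded Variation and Free Discontinuity Problems}.
Oxford University Press, 2000.

\bibitem{Ball}
J.~M.~Ball. Convexity conditions and existence theorems in nonlinear elasticity.
{\em Arch. Rational Mech. Anal.} 63 (1977), 337--403.

\bibitem{BSV}
N.~Boros, L.~Sz\'ekelyhidi Jr. and A.~Volberg. Laminates meet Burkholder functions.
{\em J. Math. Pures Appl.} 100 (2013), 687--700.

\bibitem{BKS}
A.~Braides, J.~Kristensen and S.~Scalabrino.
Energies with values in networks and geometric quasiconvexity. arXiv:2610.32444, 2026.

\bibitem{BBI}
D.~Burago, Yu.~Burago and S.~Ivanov. {\em A Course in Metric Geometry}.
American Mathematical Society, 2001.

\bibitem{CFM}
S.~Conti, D.~Faraco and F.~Maggi. A new approach to counterexamples to $L^1$ estimates:
Korn's inequality, geometric rigidity, and regularity for gradients of separately convex
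functions. {\em Arch. Ration. Mech. Anal.} 175 (2005), 287--300.

\bibitem{EH}
B.~Esmayli and P.~Haj\l asz. Lipschitz mappings, metric differentiability, and
factorization through metric trees. arXiv:2106.15763, 2021.

\bibitem{Faraco}
D.~Faraco. Milton's conjecture on the regularity of solutions to isotropic equations.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20 (2003), 889--909.

\bibitem{FMO}
D.~Faraco, C.~Mora-Corral and M.~Oliva. Sobolev homeomorphisms with gradients of low rank
via laminates. {\em Adv. Calc. Var.} 11 (2018), 111--138.

\bibitem{GH}
P.~Goldstein and P.~Haj\l asz. Smooth approximation of mappings with rank of the
derivative at most $1$. arXiv:2205.09941, 2022.

\bibitem{Guerra}
A.~Guerra. Quasiconvexity of the Burkholder function on symmetric matrices.
arXiv:2608.23388, 2026.

\bibitem{Haj}
P.~Haj\l asz. Sobolev spaces on an arbitrary metric space.
{\em Potential Anal.} 5 (1996), 403--415.

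\bibitem{Sz}
L.~Sz\'ekelyhidi Jr. Rank-one convex hulls in $\RR^{2\times2}$.
{\em Calc. Var. Partial Differential Equations} 22 (2005), 253--281.

\bibitem{WY}
S.~Wenger and R.~Young. Lipschitz homotopy groups of the Heisenberg groups.
{\em Geom. Funct. Anal.} 24 (2014), 387--402.

\bibitem{Zust}
R.~Z\"ust. Some results on maps that factor through a tree. arXiv:1408.5619, 2014.

\end{thebibliography}

\end{document}
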